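\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spf}{\mathrm{Sp}(4,\mathbb{R})}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar{\theta}}
\newcommand{\bz}{\bar{\zeta}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\vt}{\vartheta}
\newcommand{\bvt}{\bar{\vartheta}}
\newcommand{\ta}{\theta_{1\bar{1}}}
\newcommand{\tb}{\theta_{2\bar{2}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

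\begin{document}

\title{Einstein almost K\"ahler 4-manifolds and Legendrian curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There exist Einstein almost K\"ahler 4-manifolds of positive scalar curvature that are not K\"ahler, and Einstein K-contact 5-manifolds that are not Sasakian. The examples are explicit, and they come from a local classification of the non-K\"ahler Einstein almost K\"ahler 4-manifolds that carry a non-constant holomorphic function. All such manifolds are self-dual. Those of non-zero scalar curvature correspond to holomorphic Legendrian curves in $\CP^3,$ taken modulo $\Spf.$
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An \emph{almost K\"ahler structure} on a manifold $M$ is a Riemannian metric $g$ together with an orthogonal almost complex structure $J$ such that $\omega = g(J\cdot,\cdot)$ is closed. It is \emph{strictly} almost K\"ahler if $J$ is not integrable. Goldberg \cite{Gol69} conjectured that a compact Einstein almost K\"ahler manifold is K\"ahler, and Sekigawa \cite{Sek85,Sek87} proved this for non-negative scalar curvature by means of an integral formula.

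Even locally, it is hard to decide which Einstein strictly almost K\"ahler structures exist. The equations are overdetermined, and Armstrong \cite{Arm98} found that the Cartan--K\"ahler approach to them meets obstructions; see \cite[\S4]{AD03}. In higher dimensions there are homogeneous examples \cite{ADM01}. In dimension four, the first example was found by Nurowski and Przanowski \cite{NP99}. It belongs to a family due to Tod, which was characterised by Armstrong \cite{Arm02}, and a second family was constructed by Apostolov, Calderbank and Gauduchon \cite{ACG03}. Both families are Ricci-flat. They leave open the question of whether an Einstein strictly almost K\"ahler 4-manifold can have positive scalar curvature, that is, whether this case of Sekigawa's theorem holds for purely local reasons.

The question has an equivalent form in contact geometry. Boyer and Galicki \cite{BG01} proved that a compact Einstein K-contact manifold is Sasakian (see also \cite{ADM06}). The local quotient of an Einstein K-contact 5-manifold by its Reeb flow is an Einstein almost K\"ahler 4-manifold of positive scalar curvature, so the question asks whether compactness is needed in their theorem in dimension five.

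The present article answers this question. The following statement combines Theorems \ref{thm:Positive} and \ref{thm:Contact}.

\begin{thm*}
On every relatively compact open subset of $\CP^2 \setminus \CP^1,$ the Fubini--Study structure is a smooth limit of Einstein almost K\"ahler structures of positive scalar curvature whose Nijenhuis tensor vanishes nowhere. On every relatively compact open subset of $S^5 \setminus S^3,$ the round Sasakian structure is a smooth limit of Einstein K-contact structures that are nowhere Sasakian.
\end{thm*}

By Myers' theorem and the results just quoted, no example of either kind can be complete.

The examples are found by solving a classification problem. A function $w$ on an almost complex manifold is \emph{holomorphic} if $dw$ has type $(1,0).$ A generic almost complex structure has no non-constant holomorphic functions, even locally, but both of the Ricci-flat families above do. The next result is part of Theorem \ref{thm:Class}.

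\begin{thm*}
Let $M$ be a connected Einstein strictly almost K\"ahler 4-manifold with a non-constant holomorphic function on some connected open subset. Then $M$ is self-dual. If its scalar curvature is non-zero then, up to scale and near each point of a dense open set, $M$ is given by the explicit formula (\ref{eq:Model}) in terms of a holomorphic Legendrian curve in $\CP^3.$ The curve is unique up to the action of $\Spf.$
\end{thm*}

Legendrian curves are described by Bryant's Weierstrass formula \cite{Bry82}, so these structures can be written in closed form using one arbitrary holomorphic function of one variable. Theorem \ref{thm:Class} also covers the Ricci-flat case. There the family of \cite{ACG03} turns out to be one member of a circle of families, the other members of which appear to be new. A further consequence is that the Goldberg conjecture holds for 4-manifolds with a local holomorphic function (Corollary \ref{cor:Compact}). Structures without holomorphic functions, and hence the conjecture in general, are not treated here.

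The proofs use the moving frame. A holomorphic function reduces the structure group to a 2-torus. Differentiating the structure equations of this reduction forces the anti-self-dual Weyl curvature to vanish, and leaves only one derivative of the torsion undetermined. When the scalar curvature is non-zero, a change of variables turns the remaining equations into the Maurer--Cartan equations of the Frenet frame of a Legendrian curve.

\subsection{Organisation}

The required facts about $\Spf$ and Legendrian curves are gathered in Section \ref{sect:Sp4}. Section \ref{sect:Struct} sets up the structure equations and computes the curvature.

Section \ref{sect:Einstein} is the core of the article. The integrability conditions are derived in \S\ref{ssect:Diff}, the examples are constructed in \S\ref{ssect:Egs}, and the classification is proved in \S\ref{ssect:Class}. The examples of non-zero scalar curvature are verified directly, and do not depend on \S\ref{ssect:Diff}. Section \ref{sect:Contact} gives the application to K-contact manifolds.

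%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The group $\Spf$}\label{sect:Sp4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The material in this section is classical. It is the analogue, for a different real form, of the theory of horizontal curves in \cite{Bry82}.

\subsection{Definition and frames}

For $u, v \in \C^4,$ set
\begin{align*}
[u,v] &= u_0v_3 - u_3v_0 + u_1v_2 - u_2v_1, \qquad u^* = (\bar u_3, \bar u_2, \bar u_1, \bar u_0), \\
\langle u,v \rangle &= [u,v^*] = u_0\bar v_0 + u_1\bar v_1 - u_2\bar v_2 - u_3\bar v_3.
\end{align*}
The linear maps preserving both $[\,,]$ and $\langle\,,\rangle$ form a copy of $\Spf.$ For $\eps = \pm 1,$ an \emph{$\eps$-frame} is a pair of vectors $(f_0,f_1)$ with
\begin{equation*}
\langle f_0,f_0 \rangle = 1, \qquad \langle f_1,f_1 \rangle = \eps, \qquad \langle f_0,f_1 \rangle = [f_0,f_1] = 0.
\end{equation*}
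The vectors $f_0, f_1, f_1^*, f_0^*$ are then an orthogonal basis of $\C^4,$ and $\Spf$ acts simply transitively on the set of $\eps$-frames.

\subsection{Legendrian curves}

Let $\Sigma \to \CP^3$ be a holomorphic immersion of a connected Riemann surface, with local holomorphic lift $Z(w) \in \C^4.$ The curve is \emph{Legendrian} if $[Z,Z'] = 0.$ Put
\begin{equation*}
\tau_1 = \langle Z,Z \rangle, \qquad \tau_2 = \langle Z,Z \rangle \langle Z',Z' \rangle - |\langle Z',Z \rangle|^2.
\end{equation*}

\begin{definition}
A Legendrian curve has \emph{type $\eps$} if $\tau_1 > 0$ and $\eps \tau_2 > 0.$ A \emph{Frenet frame} along such a curve is a field of $\eps$-frames in which $f_0$ is a multiple of $Z$ and $f_1$ lies in the span of $Z$ and $Z'.$
\end{definition}

Frenet frames exist locally, and are unique up to the phases of $f_0$ and $f_1.$

\begin{prop}\label{prop:Frenet}
A Frenet frame satisfies
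\begin{equation}\label{eq:Frenet}
df_0 = (\alpha - \beta) f_0 + \vt f_1, \qquad df_1 = -\eps \bvt f_0 + \alpha f_1 + \gamma f_1^*,
\end{equation}
where $\alpha$ and $\beta$ are imaginary 1-forms, $\vt$ is a nowhere vanishing $(1,0)$-form, and
\begin{equation}\label{eq:Toda}
\begin{gathered}
\gamma \wedge \vt = 0, \qquad d\vt = -\beta \wedge \vt, \qquad d\gamma = 2\alpha \wedge \gamma, \\
d\alpha = \eps\, \vt \wedge \bvt + \gamma \wedge \bg, \qquad d\beta = 2\eps\, \vt \wedge \bvt + \gamma \wedge \bg.
\end{gathered}
\end{equation}
The form $\gamma$ vanishes identically if and only if the curve lies in a line.

Conversely, suppose that complex 1-forms $\vt, \gamma$ and imaginary 1-forms $\alpha, \beta$ on a simply connected manifold satisfy (\ref{eq:Toda}). Then (\ref{eq:Frenet}) has a solution with values in the $\eps$-frames, unique up to the action of $\Spf.$
\end{prop}

\begin{proof}
The derivative of $f_0$ lies in the span of $f_0$ and $f_1.$ Hence $[df_1,f_0] = -[f_1,df_0] = 0,$ and $df_1$ has no $f_0^*$ component. Differentiating the other frame relations gives (\ref{eq:Frenet}). The equations $d^2f_0 = d^2f_1 = 0$ are exactly (\ref{eq:Toda}). The span of $f_0$ and $f_1$ is constant precisely when $\gamma \equiv 0.$

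For the converse, the coefficients in (\ref{eq:Frenet}) define a 1-form with values in the Lie algebra of $\Spf,$ whose Maurer--Cartan equation is (\ref{eq:Toda}). Cartan's theorem on maps into Lie groups \cite[Chapter 1]{IL03} therefore applies.
\end{proof}

\subsubsection{The Weierstrass formula}

One Frenet frame is
\begin{equation*}
f_0 = \tau_1^{-1/2} Z, \qquad f_1 = \left( \tau_1 / |\tau_2| \right)^{1/2} \left( Z' - \tau_1^{-1} \langle Z',Z \rangle Z \right).
\end{equation*}
For this frame, using $[df_1,f_1] = -\eps\gamma$ and $[Z,Z''] = 0,$ one finds
\begin{equation}\label{eq:Forms}
\vt = \frac{|\tau_2|^{1/2}}{\tau_1}\, dw, \qquad \gamma = \frac{\tau_1}{\tau_2}\, [Z',Z'']\, dw, \qquad \alpha = \tfrac12 \left( \bar\partial - \partial \right) \log \frac{\tau_1}{|\tau_2|}.
\end{equation}
For any holomorphic function $h(w),$ the curve
\begin{equation}\label{eq:Weier}
Z = \left( 1,\, w,\, h',\, 2h - wh' \right)
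\end{equation}
is Legendrian, with $[Z',Z''] = h'''.$ Every Legendrian curve not contained in a line has this form near a generic point \cite{Bry82}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure equations for almost K\"ahler 4-manifolds}\label{sect:Struct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Self-dual 2-forms}\label{ssect:SD}

Let $(\theta_1,\theta_2)$ be a unitary coframe on an almost Hermitian 4-manifold. Thus the $\theta_j$ have type $(1,0)$ and $g = |\theta_1|^2 + |\theta_2|^2.$ Write
\begin{equation*}
\theta_{j\bar k} = \theta_j \wedge \bt_k, \qquad \Theta = \ta + \tb = -2i\omega, \qquad \Omega = \theta_1 \wedge \theta_2.
\end{equation*}
The forms $\Theta, \Omega, \bO$ span $\Lambda^2_+ \otimes \C,$ so a 2-form is self-dual exactly when its $(1,1)$-part is a multiple of $\Theta.$ The Levi-Civita connection on $\Lambda^2_+$ has the form
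\begin{equation*}
\nabla \Omega = -a \otimes \Omega - \bar n \otimes \Theta, \qquad \nabla \Theta = 2 n \otimes \Omega - 2 \bar n \otimes \bO,
\end{equation*}
with $a$ an imaginary 1-form and $n$ a complex 1-form. Comparing types shows that $a$ and $n$ are determined by the resulting equations
\begin{equation}\label{eq:an}
d\Omega = -a \wedge \Omega - \bar n \wedge \Theta, \qquad d\Theta = 2n \wedge \Omega - 2\bar n \wedge \bO.
\end{equation}
The structure is almost K\"ahler when $n$ has type $(1,0).$ In that case $n$ represents the Nijenhuis tensor. A change of coframe multiplies $n$ by a phase.

The curvature of $\Lambda^2_+$ is given by the 2-forms
\begin{equation}\label{eq:FE}
F = da + 2n \wedge \bar n, \qquad E = dn - a \wedge n.
\end{equation}
If $\mathcal{R}$ is the curvature operator, normalised to be the identity on the unit sphere, then $\mathcal{R}(\Theta) = 2F$ and $\mathcal{R}(\bO) = -2E.$ The metric is Einstein if and only if $\mathcal{R}$ preserves $\Lambda^2_+,$ and the Einstein constant is then the trace of $\mathcal{R}$ on $\Lambda^2_+$ \cite[Chapters 1 and 13]{Bes87}.

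\subsection{The first structure equation}

\begin{definition}
A unitary coframe is \emph{adapted} if $d\theta_2 \wedge \theta_2 = 0.$
\end{definition}

If $w$ is holomorphic and $dw \neq 0,$ any unitary coframe with $\theta_2$ proportional to $dw$ is adapted.

\begin{prop}\label{prop:First}
A unitary coframe is an adapted coframe of an almost K\"ahler structure if and only if
\begin{equation}\label{eq:First}
\begin{aligned}
d\theta_1 &= -\alpha_1 \wedge \theta_1 - \bar y\, \tb + \bar r\, \bO + q\, \theta_{2\bar 1}, \\
d\theta_2 &= -\alpha_2 \wedge \theta_2 + y\, \Omega,
\end{aligned}
\end{equation}
for imaginary 1-forms $\alpha_1, \alpha_2$ and complex functions $y, r, q.$ These are determined by the coframe, and $a = \alpha_1 + \alpha_2,$ $n = r\theta_1.$
\end{prop}

\begin{proof}
Every complex 1-form is uniquely the sum of an imaginary form and a $(1,0)$-form. Hence an adapted coframe satisfies the second equation of (\ref{eq:First}), together with
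\begin{equation*}
d\theta_1 = -\alpha_1 \wedge \theta_1 + v\, \Omega + v'\, \tb + \bar r\, \bO + q\, \theta_{2\bar 1},
\end{equation*}
with all coefficients unique. The $(2,1)$-part of $d\Theta$ is $\Omega \wedge \left( v \bt_1 + (y + \bar v') \bt_2 \right).$ So $d\Theta = 0$ if and only if $v = 0$ and $v' = -\bar y.$ Finally, $d\Omega = -(\alpha_1 + \alpha_2) \wedge \Omega - \bar r \bt_1 \wedge \Theta,$ which identifies $a$ and $n.$
\end{proof}

Let $D$ be the exterior covariant derivative of the torus connection $(\alpha_1,\alpha_2).$ Thus
\begin{equation*}
D\theta_j = d\theta_j + \alpha_j \wedge \theta_j, \qquad Dy = dy - y\alpha_1, \qquad Dr = dr - r(2\alpha_1 + \alpha_2),
\end{equation*}
and $D$ commutes with conjugation and obeys the Leibniz rule. Subscripts on functions denote components of $D,$ as in $Dy = y_1\theta_1 + y_2\theta_2 + y_{\bar 1}\bt_1 + y_{\bar 2}\bt_2.$

\begin{prop}\label{prop:Einstein}
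The metric of a coframe satisfying (\ref{eq:First}) has $\Ric = 6\mu g$ if and only if
\begin{equation}\label{eq:Einstein}
rq = 0, \qquad (Dr)^{0,1} = r\bar y\, \bt_1, \qquad (d\alpha_1 + d\alpha_2)^{1,1} = 3\mu\, \Theta + 2|r|^2\, \tb.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq:FE}),
\begin{equation*}
E = Dr \wedge \theta_1 - r\bar y\, \tb + |r|^2 \bO + rq\, \theta_{2\bar 1}, \qquad F = d\alpha_1 + d\alpha_2 + 2|r|^2\, \ta.
\end{equation*}
The first two conditions say that $E$ is self-dual. If also $F^{1,1} = f\Theta,$ the trace of $\mathcal{R}$ on $\Lambda^2_+$ is $2f - 4|r|^2.$ This equals $6\mu$ when $f = 3\mu + 2|r|^2,$ which is the third condition.
\end{proof}

\subsection{The second structure equation}\label{ssect:Second}

Suppose now that $\Ric = 6\mu g$ and that $r$ vanishes nowhere. Then $q = 0,$ and there are functions $x$ and $u$ with
\begin{equation}\label{eq:Dr}
Dr = r \left( x\theta_1 + u\theta_2 + \bar y\, \bt_1 \right).
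\end{equation}

\begin{prop}\label{prop:Second}
There is a real function $\psi$ such that
\begin{subequations}\label{eqs:Second}
\begin{align}
Dy &= -y^2\theta_1 + (\psi - \mu)\bt_1 + y_2\theta_2, \label{eq:Dy} \\
d\alpha_1 &= (2\mu + \psi)\ta + \left( \mu - \psi + |r|^2 - |y|^2 \right)\tb + \bar r y\, \bO - r\bar y\, \Omega, \label{eq:da1} \\
d\alpha_2 &= (\mu - \psi)\ta + \left( 2\mu + \psi + |r|^2 + |y|^2 \right)\tb + \bar r y\, \bO - r\bar y\, \Omega. \label{eq:da2}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Equations (\ref{eq:First}) give $D\Omega = \bar r\, \bO \wedge \theta_2$ and $d\tb = (y\theta_1 + \bar y\bt_1) \wedge \tb.$ The identities $D^2\theta_j = d\alpha_j \wedge \theta_j$ therefore read
\begin{align*}
d\alpha_1 \wedge \theta_1 &= \left( (|r|^2 - |y|^2)\theta_1 - \bar y^2\bt_1 - D\bar y \right) \wedge \tb + \bar r y\, \bO \wedge \theta_1, \\
d\alpha_2 \wedge \theta_2 &= \left( Dy \wedge \theta_1 + \bar r y\, \bO \right) \wedge \theta_2.
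\end{align*}
The first shows that $y_1 = -y^2,$ and that
\begin{equation*}
d\alpha_1 \equiv \left( |r|^2 - |y|^2 - \overline{y_{\bar 1}} \right)\tb + \bar r y\, \bO \mod \theta_1.
\end{equation*}
The second shows that
\begin{equation*}
d\alpha_2 \equiv -y_{\bar 1}\ta - y_{\bar 2}\,\theta_{1\bar 2} + \bar r y\, \bO \mod \theta_2.
\end{equation*}
Both 2-forms are imaginary. Hence $y_{\bar 1}$ is real, and $d\alpha_1$ has neither a $\theta_{2\bar 1}$ term nor a $\theta_{1\bar 2}$ term. Put $\psi = y_{\bar 1} + \mu.$ The last equation of (\ref{eq:Einstein}) now gives $y_{\bar 2} = 0$ and the two remaining coefficients.
\end{proof}

\subsubsection{The anti-self-dual Weyl curvature}\label{sssect:Weyl}

The coframe $(\theta_1,\bt_2)$ induces the opposite orientation. Mark the objects of \S\ref{ssect:SD} for this coframe with a minus sign. Equations (\ref{eq:an}) hold with $a^- = \alpha_1 - \alpha_2$ and $n^- = y\theta_2,$ so (\ref{eq:FE}) and (\ref{eqs:Second}) give
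\begin{equation}\label{eq:Minus}
F^- = (\mu + 2\psi)\,\Theta^-, \qquad E^- = (\psi - \mu)\,\bO^-.
\end{equation}
Thus $W^-$ has eigenvalues $4\psi, -2\psi, -2\psi.$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Einstein structures with a holomorphic function}\label{sect:Einstein}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The differential analysis}\label{ssect:Diff}

Let $M$ be a connected strictly almost K\"ahler 4-manifold with $\Ric = 6\mu g,$ and suppose that some connected open subset carries a non-constant holomorphic function. The metric is real analytic in harmonic coordinates \cite{DK81}, and so is the harmonic form $\omega.$ Consequently the open set $M^\circ = \lbrace n \neq 0 \rbrace$ is dense.

In any analytic unitary coframe, write $n = n_1\theta_1 + n_2\theta_2$ and $\nu = \bar n_1\theta_2 - \bar n_2\theta_1.$ The form $\nu$ is independent of the coframe up to a phase, and it equals $\bar r\theta_2$ in an adapted coframe. The analytic equation $d\nu \wedge \nu = 0$ holds on an open set, so it holds everywhere. Therefore $M^\circ$ is covered by analytic adapted coframes, which are unique up to the phases of $\theta_1$ and $\theta_2.$ The results of \S\ref{ssect:Second} apply to them.

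\begin{prop}\label{prop:Closure}
On a connected subset of $M^\circ$ that is the domain of an adapted coframe, $\psi$ vanishes. Moreover, there is a constant $c \in \C,$ with $|c| = 1$ and $\mu(c+1) = 0,$ such that
\begin{equation}\label{eq:Closure}
\begin{aligned}
Dy &= -y^2\theta_1 - \mu\bt_1 + \bar c\, r\bar y\, \theta_2, \\
Dr &= r\left( (c-3)y\theta_1 + \bar y\bt_1 + u\theta_2 \right).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Put $p = x + 3y.$ By (\ref{eq:Dr}), the identity $d(Dr/r) = -2d\alpha_1 - d\alpha_2$ reads
\begin{multline*}
Dx \wedge \theta_1 + Du \wedge \theta_2 + D\bar y \wedge \bt_1 + x\left( \bar r\bO - \bar y\tb \right) + uy\,\Omega + \bar y\left( r\Omega + y\tb \right) \\ = -2d\alpha_1 - d\alpha_2.
\end{multline*}
Its $\bO,$ $\ta$ and $\theta_{1\bar 2}$ components are $x\bar r - \overline{y_2} = -3\bar r y,$ $x_{\bar 1} = 4\mu + 2\psi$ and $x_{\bar 2} = 0.$ Hence
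\begin{equation}\label{eq:p}
y_2 = r\bar p, \qquad p_{\bar 1} = \mu + 5\psi, \qquad p_{\bar 2} = 0.
\end{equation}

Next, by (\ref{eq:Dy}), the identity $D^2y = -y\,d\alpha_1$ reads
\begin{multline*}
-2y\, Dy \wedge \theta_1 - y^2\left( \bar r\bO - \bar y\tb \right) + d\psi \wedge \bt_1 + (\psi - \mu)\left( r\Omega + y\tb \right) \\ + D(r\bar p) \wedge \theta_2 + r\bar p y\,\Omega = -y\,d\alpha_1.
\end{multline*}
The $\Omega$ component is $r\left( |p|^2 + 6\psi \right) = r|y|^2,$ so
\begin{equation}\label{eq:Obstruction}
6\psi = |y|^2 - |p|^2.
\end{equation}
The $\bO,$ $\ta,$ $\theta_{2\bar 1}$ and $\tb$ components give, in turn,
\begin{equation}\label{eq:Derivs}
\psi_{\bar 2} = 0, \qquad \psi_1 = -3y\psi, \qquad p_1 = -yp, \qquad p_2 = r\bar y.
\end{equation}
Here $\psi_2 = 0$ has been used, which follows from the first equation because $\psi$ is real.

The $\theta_1$ component of the derivative of (\ref{eq:Obstruction}) is
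\begin{equation*}
-18y\psi = -y|y|^2 + (\psi - \mu)y + y|p|^2 - (\mu + 5\psi)p.
\end{equation*}
By (\ref{eq:Obstruction}), this is the first of the equations
\begin{equation}\label{eq:Pair}
(\mu + 5\psi)\,p = (13\psi - \mu)\,y, \qquad (\mu + 5\psi)\,\bar y = (13\psi - \mu)\,\bar p.
\end{equation}
The second is the $\theta_2$ component of the derivative of the first, divided by $r.$ Together they imply $(\mu + 5\psi)(|p|^2 - |y|^2) = 0,$ that is, $\psi(\mu + 5\psi) = 0.$ So $\psi$ is constant, and $y\psi = 0$ by (\ref{eq:Derivs}). If $\psi$ were non-zero, then $y$ would vanish identically and (\ref{eq:Dy}) would give $\psi = \mu,$ contradicting $\mu + 5\psi = 0.$ Therefore
\begin{equation*}
\psi = 0, \qquad |p| = |y|, \qquad \mu(p + y) = 0.
\end{equation*}

It remains to show that $p = cy$ with $c$ constant. If $\mu \neq 0,$ or if $y \equiv 0,$ take $c = -1.$ Otherwise $\mu = 0,$ and the function $c = p/y$ is defined on a non-empty open set. Equations (\ref{eq:Dy}), (\ref{eq:p}) and (\ref{eq:Derivs}) give $c_1 = c_{\bar 1} = c_{\bar 2} = 0.$ Since $|c| = 1,$ also $c_2 = 0.$ So $c$ is locally constant, and $p = cy$ holds throughout by analyticity.
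\end{proof}

Equation (\ref{eq:Obstruction}) plays the role of the scalar obstruction found by Armstrong \cite{Arm98}; see \cite[\S4]{AD03}.

\subsubsection{First consequences}

By \S\ref{sssect:Weyl}, the manifold $M$ is self-dual. When $\mu \neq 0,$ equations (\ref{eq:First}) and (\ref{eq:Closure}) give
\begin{equation*}
d(y\theta_1) = \mu\ta - |y|^2\tb + r\bar y\,\Omega + \bar r y\,\bO.
\end{equation*}
So the form $\delta = y\theta_1 - \bar y\bt_1,$ which is globally defined on $M^\circ,$ satisfies
\begin{equation}\label{eq:ddelta}
d\delta = 2\mu\,\ta - 2|y|^2\,\tb.
\end{equation}

\begin{cor}\label{cor:Compact}
A compact connected Einstein almost K\"ahler 4-manifold with a non-constant holomorphic function on some connected open subset is K\"ahler.
\end{cor}

\begin{proof}
Suppose not. By Sekigawa's theorem \cite{Sek85} the scalar curvature is negative, so after scaling $\mu = -1.$ The functions $\sigma = |r|^2$ and $Y = |y|^2$ are globally defined on $M^\circ,$ and $\sigma$ extends continuously by zero to $M.$ Let $X$ be the real vector field on $M^\circ$ with $\theta_1(X) = -\bar y$ and $\theta_2(X) = 0.$ By (\ref{eq:Closure}),
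\begin{equation*}
X(\sigma) = 6Y\sigma, \qquad X(Y) = 2Y(Y-1).
\end{equation*}
The first equation confines each forward trajectory of $X$ to a compact subset of $M^\circ.$ The second then forces $Y \leq 1,$ since otherwise $Y$ would blow up in finite time.

Let $\varphi \geq 0$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty).$ For $t > 0,$ the form $\varphi(\sigma/t)\,\delta \wedge \Theta$ has compact support in $M^\circ.$ Since $d\sigma \wedge \delta \wedge \Theta = 6\sigma Y\,\ta \wedge \tb,$ Stokes' theorem and (\ref{eq:ddelta}) give
\begin{equation*}
\int_M \varphi(\sigma/t)\,(1 + Y) = 3\int_M (\sigma/t)\,\varphi'(\sigma/t)\,Y \leq C \operatorname{vol}\lbrace t \leq \sigma \leq 2t \rbrace,
\end{equation*}
with $C$ independent of $t.$ Letting $t \to 0$ yields $\operatorname{vol}(M^\circ) = 0,$ a contradiction.
\end{proof}

\subsubsection{The Ricci-flat equations}\label{sssect:Flat}

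Suppose that $\mu = 0$ and $y \neq 0.$ Choose the phase of $\theta_1$ so that $y > 0,$ and put
\begin{equation*}
\lambda = y\theta_1, \qquad \vt = y\theta_2, \qquad m = r\theta_2, \qquad \kappa = \lambda - \bar c\, m, \qquad b = \alpha_2 - \alpha_1.
\end{equation*}
The first equation of (\ref{eq:Closure}) says that $\kappa = \alpha_1 - d\log y.$ With this, (\ref{eqs:Second}), (\ref{eq:Minus}) and (\ref{eq:Closure}) give
\begin{equation}\label{eq:Flat}
\begin{gathered}
d\vt = -b \wedge \vt, \qquad db = 2\,\vt \wedge \bvt, \qquad \Re\kappa = -d\log y, \\
d\kappa = -\vt \wedge \bvt + m \wedge \bar m - \lambda \wedge m + \bar\lambda \wedge \bar m, \\
dm = \left( (c-1)\lambda + c\,\bar m \right) \wedge m.
\end{gathered}
\end{equation}

Conversely, suppose that a complex coframe $(\lambda,\vt),$ a multiple $m$ of $\vt,$ an imaginary form $b$ and a positive function $y$ satisfy (\ref{eq:Flat}), where $\kappa = \lambda - \bar c\,m$ and $|c|=1.$ Put $\theta_1 = \lambda/y,$ $\theta_2 = \vt/y,$ $\alpha_1 = i\Im\kappa$ and $\alpha_2 = \alpha_1 + b,$ and define $r$ by $m = r\theta_2.$ Then
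\begin{equation}\label{eq:dlambda}
d\lambda = -\vt \wedge \bvt - \bar c\,\lambda \wedge m + \bar\lambda \wedge \bar m,
\end{equation}
and (\ref{eq:First}) follows with $q = 0.$ The equation for $dm$ gives $Dr \equiv r\left( (c-3)\lambda + \bar\lambda \right)$ modulo $\theta_2,$ and the $(1,1)$-part of $d\alpha_1 + d\alpha_2 = 2d\kappa + db$ is $2m \wedge \bar m.$ By Proposition \ref{prop:Einstein}, the structure is almost K\"ahler and Ricci-flat.

\subsection{Examples}\label{ssect:Egs}

\subsubsection{The structures defined by a Legendrian curve}

Fix $\mu = \pm 1$ and a Legendrian curve $\Sigma$ of type $\eps.$ Let $L \to \Sigma$ be the line bundle spanned by the vector $f_1$ of a Frenet frame, and write its points as $\zeta f_1.$ Set
\begin{equation*}
P = \mu + |\zeta|^2, \qquad M_\mu(\Sigma) = \lbrace \eps P > 0 \rbrace \subset L.
\end{equation*}
For $\mu = 1,$ this is all of $L$ when $\eps = 1,$ and is empty when $\eps = -1.$ Define a complex coframe on $M_\mu(\Sigma)$ by
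\begin{equation}\label{eq:Model}
\theta_1 = \frac{d\zeta + \zeta\alpha + \tfrac12\zeta\left( \zeta^2\gamma - \bz^2\bg \right)}{\mu + |\zeta|^2} + \bz\bg, \qquad \theta_2 = \frac{\vt}{\sqrt{\eps\left( \mu + |\zeta|^2 \right)}}.
\end{equation}
Multiplying $f_1$ by $e^{it}$ replaces $(\zeta,\alpha,\gamma)$ by $(e^{-it}\zeta,\, \alpha + i\,dt,\, e^{2it}\gamma).$ It follows that a change of Frenet frame alters only the phases of $\theta_1$ and $\theta_2.$ Declaring the coframe unitary therefore defines an almost Hermitian structure on all of $M_\mu(\Sigma).$

\begin{thm}\label{thm:Model}
The structure (\ref{eq:Model}) is almost K\"ahler, with $\Ric = 6\mu g,$ and the projection to $\Sigma$ is holomorphic. The Nijenhuis tensor vanishes exactly on the fibres over the zeros of $\gamma.$
\end{thm}

\begin{proof}
Put
\begin{equation}\label{eq:Aux}
\chi = \tfrac12\left( \zeta^2\gamma - \bz^2\bg \right), \quad A = \alpha + \chi, \quad \xi = \theta_1 - \bz\bg, \quad \delta = \zeta\bt_1 - \bz\theta_1.
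\end{equation}
The forms $\chi, A$ and $\delta$ are imaginary. By (\ref{eq:Model}) and (\ref{eq:Toda}),
\begin{equation}\label{eq:Basic}
d\zeta = P\xi - \zeta A, \qquad dP = P\left( \bz\xi + \zeta\bar\xi \right), \qquad d\gamma = \left( 2A + \bz^2\bg \right) \wedge \gamma.
\end{equation}
These give $d(\zeta^2\gamma) = 2P\zeta\,\xi \wedge \gamma - |\zeta|^4\gamma \wedge \bg.$ Since $2P|\zeta|^2 - |\zeta|^4 = P^2 - 1,$ it follows that
\begin{equation}\label{eq:dchi}
d\chi = P\left( \zeta\,\theta_1 \wedge \gamma - \bz\,\bt_1 \wedge \bg \right) + (P^2 - 1)\,\gamma \wedge \bg.
\end{equation}
As $\eps\,\vt \wedge \bvt = P\tb,$ adding $d\alpha$ gives
\begin{equation}\label{eq:dA}
dA = P\left( \tb + P\gamma \wedge \bg + \zeta\,\theta_1 \wedge \gamma - \bz\,\bt_1 \wedge \bg \right).
\end{equation}

Equations (\ref{eq:Basic}) also give
\begin{align*}
d\xi &= -\left( A + \zeta\bar\xi \right) \wedge \xi + \zeta P^{-1}dA, \\
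d(\bz\bg) &= -A \wedge \bz\bg + P\bar\xi \wedge \bg + \zeta|\zeta|^2\,\gamma \wedge \bg.
\end{align*}
Add these, and substitute (\ref{eq:dA}) and $\xi = \theta_1 - \bz\bg.$ The terms in $\theta_1 \wedge \gamma$ and $\gamma \wedge \bg$ cancel, leaving the first of the equations
\begin{align*}
d\theta_1 &= -\left( A + \zeta\bt_1 \right) \wedge \theta_1 + \zeta\,\tb + P\,\bt_1 \wedge \bg, \\
d\theta_2 &= -\left( \beta + \tfrac12 P^{-1}dP \right) \wedge \theta_2 = -\left( \beta + \chi + \tfrac12\delta + \bz\theta_1 \right) \wedge \theta_2.
\end{align*}
So (\ref{eq:First}) holds, with $q = 0$ and
\begin{equation}\label{eq:Dictionary}
y = -\bz, \qquad r\theta_2 = P\gamma, \qquad \alpha_1 = A + \delta, \qquad \alpha_2 = \beta + \chi + \tfrac12\delta.
\end{equation}
This proves everything except the Einstein condition.

To check (\ref{eq:Einstein}), compare the two expressions
\begin{equation}\label{eq:Compare}
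d(P\gamma) = \left( 2A + \bz\theta_1 + \zeta\bt_1 \right) \wedge P\gamma, \qquad d(r\theta_2) = \left( Dr + 2r\alpha_1 + ry\theta_1 \right) \wedge \theta_2.
\end{equation}
They give $Dr \equiv r\left( 4\bz\theta_1 - \zeta\bt_1 \right)$ modulo $\theta_2,$ so $(Dr)^{0,1} = r\bar y\bt_1.$ Next,
\begin{equation*}
d(\bz\theta_1) = -\mu\ta + |\zeta|^2\tb + P\left( \zeta\,\theta_1 \wedge \gamma + \bz\,\bt_1 \wedge \bg \right),
\end{equation*}
so $d\delta = 2\mu\ta - 2|\zeta|^2\tb.$ Since $\alpha_1 + \alpha_2 = 2A + (\beta - \alpha) + \tfrac32\delta$ and $d(\beta - \alpha) = P\tb,$
\begin{align*}
(d\alpha_1 + d\alpha_2)^{1,1} &= 2\left( P + |r|^2 \right)\tb + P\tb + 3\mu\ta - 3|\zeta|^2\tb \\
&= 3\mu\,\Theta + 2|r|^2\tb. \qedhere
\end{align*}
\end{proof}

\subsubsection{Deformations of the Fubini--Study metric}

\begin{thm}\label{thm:Positive}
Let $U$ be a relatively compact open subset of $\C^2 = \CP^2 \setminus \CP^1.$ There are almost K\"ahler structures $(g_k,J_k)$ on $U,$ defined for small $k \in \R,$ such that $\Ric(g_k) = 6g_k$ and the Nijenhuis tensor of $J_k$ vanishes nowhere when $k \neq 0.$ As $k \to 0,$ they converge to the Fubini--Study structure uniformly with all derivatives.
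\end{thm}

\begin{proof}
Take $h = kw^3/3$ in (\ref{eq:Weier}), so that $Z = \left( 1, w, kw^2, -kw^3/3 \right)$ and
\begin{align*}
\tau_1 &= 1 + |w|^2 - k^2|w|^4 - \tfrac19k^2|w|^6, \\
\tau_2 &= 1 - 4k^2|w|^2 - 2k^2|w|^4 - \tfrac49k^2|w|^6 + \tfrac19k^4|w|^8.
\end{align*}
On any given disc in the $w$-plane, this curve has type $\eps = 1$ once $k$ is small. The forms (\ref{eq:Forms}) depend smoothly on $k,$ and $\gamma = 2k\,\tau_1\tau_2^{-1}\,dw$ has no zeros when $k \neq 0.$ Apply Theorem \ref{thm:Model} with $\mu = 1,$ and use the coordinates $(w,z),$ where $z = \zeta(1 + |w|^2)^{1/2}.$ For $k = 0,$ formula (\ref{eq:Model}) becomes
\begin{equation*}
\theta_1 = \frac{\tau_1^{1/2}\left( dz - z\,\partial\log\tau_1 \right)}{\tau_1 + |z|^2}, \qquad \theta_2 = \frac{dw}{\tau_1^{1/2}\left( \tau_1 + |z|^2 \right)^{1/2}}, \qquad \tau_1 = 1 + |w|^2.
\end{equation*}
This is a unitary coframe for the K\"ahler form $\tfrac{i}{2}\partial\bar\partial\log\left( 1 + |w|^2 + |z|^2 \right).$
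\end{proof}

\subsubsection{Ricci-flat examples}\label{sssect:FlatEgs}

There are three kinds.

\emph{(a)} Tod's examples \cite{Arm02} are the Gibbons--Hawking metrics of a translation-invariant harmonic function. They carry an almost K\"ahler structure whose orientation is opposite to the hyperk\"ahler one.

\emph{(b)} Let $(g_S,\omega_S)$ be the K\"ahler structure of the unit 2-sphere, and let $W + iV$ be a non-constant holomorphic function on an open subset of the sphere, with $W > 0.$ The examples of Apostolov, Calderbank and Gauduchon \cite{ACG03} are
\begin{equation}\label{eq:ACG}
g = \frac{W}{t}\left( dt^2 + t^2g_S \right) + \frac{t}{W}\,\eta^2, \qquad \omega = dt \wedge \eta + tW\omega_S,
\end{equation}
where $t > 0$ and $\eta$ is a connection form with $d\eta = W\omega_S + t^{-1}dt \wedge dV.$

\emph{(c)} Let $c \neq 1$ be a complex number of modulus one, and let $h(w)$ be a holomorphic function that is not identically zero. In complex coordinates $(w,z),$ put
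\begin{equation}\label{eq:NewFlat}
\begin{gathered}
\vt = \frac{dw}{1 + |w|^2}, \qquad m = h(w)\,e^{(c-1)z}dw, \qquad y^{-2} = e^{z + \bar z}\left( 1 + |w|^2 \right), \\
\lambda = dz + \frac{\bar w\,dw}{1 + |w|^2} + \left( \bar c - \frac{1}{c-1} \right)m + \frac{\bar m}{\bar c - 1}.
\end{gathered}
\end{equation}
Then $(\lambda/y,\vt/y)$ is a unitary coframe for a Ricci-flat strictly almost K\"ahler structure. To see this, introduce
\begin{equation*}
\kappa' = \kappa + \frac{m}{c-1} - \frac{\bar m}{\bar c - 1}.
\end{equation*}
Since $(c-1)/(\bar c - 1) = -c$ and $2\Re\left( c/(c-1) \right) = 1,$ the last three equations of (\ref{eq:Flat}) are equivalent to
\begin{equation}\label{eq:kappa}
\Re\kappa' = -d\log y, \qquad d\kappa' = -\vt \wedge \bvt, \qquad dm = (c-1)\,\kappa' \wedge m.
\end{equation}
For (\ref{eq:NewFlat}) one has $\kappa' = dz + \partial\log(1 + |w|^2),$ so these hold. The first two equations of (\ref{eq:Flat}) hold with $b = (\bar\partial - \partial)\log(1 + |w|^2).$ The claim now follows from \S\ref{sssect:Flat}.

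\subsection{The classification theorem}\label{ssect:Class}

\begin{thm}\label{thm:Class}
Let $M$ be a connected Einstein strictly almost K\"ahler 4-manifold with a non-constant holomorphic function on some connected open subset. Scale the metric so that $\Ric = 6\mu g$ with $\mu \in \lbrace -1,0,1 \rbrace.$ Then $W^- = 0,$ and the following holds near each point of a dense open subset of $M.$
\begin{enumerate}
\item If $\mu = \pm 1,$ then $M$ is isomorphic to an open subset of $M_\mu(\Sigma),$ where $\Sigma$ is a Legendrian curve that does not lie in a line. The germ of $\Sigma$ is unique up to the action of $\Spf.$
\item If $\mu = 0,$ then $M$ is isomorphic to an open subset of one of the examples of \S\ref{sssect:FlatEgs}.
\end{enumerate}
\end{thm}

\begin{proof}
Self-duality was proved in \S\ref{ssect:Diff}. Work on a small ball in $M^\circ$ with an adapted coframe.

\emph{The case $\mu = \pm 1.$} Here $c = -1.$ Put $\zeta = -\bar y$ and $P = \mu + |\zeta|^2.$ The $\theta_2$ component of $dP$ is $-r\bar y^2,$ which is non-zero wherever $P = 0.$ So $P \neq 0$ on a dense open set, and the ball may be chosen within it. Let $\eps$ be the sign of $P.$ Guided by (\ref{eq:Dictionary}), define
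\begin{equation*}
\vt = (\eps P)^{1/2}\theta_2, \quad \gamma = rP^{-1}\theta_2, \quad A = \alpha_1 - \delta, \quad \alpha = A - \chi, \quad \beta = \alpha_2 - \chi - \tfrac12\delta,
\end{equation*}
with $\chi,$ $\xi$ and $\delta$ as in (\ref{eq:Aux}). It will be shown that these forms satisfy (\ref{eq:Toda}).

The conjugate of the first equation of (\ref{eq:Closure}) is $d\zeta = P\xi - \zeta A.$ This is the first equation of (\ref{eq:Basic}), and it implies the second. It also shows that $\theta_1$ is given by (\ref{eq:Model}). Substituting the formula (\ref{eq:Closure}) for $Dr$ into the second equation of (\ref{eq:Compare}) produces the first, which gives the third equation of (\ref{eq:Basic}). Hence $d\gamma = 2\alpha \wedge \gamma,$ and (\ref{eq:dchi}) holds.

By (\ref{eq:da1}) and (\ref{eq:ddelta}),
\begin{equation*}
dA = \left( P + |r|^2 \right)\tb + \bar r y\,\bO - r\bar y\,\Omega,
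\end{equation*}
which is (\ref{eq:dA}). Subtracting (\ref{eq:dchi}) gives $d\alpha = \eps\,\vt \wedge \bvt + \gamma \wedge \bg.$ Similarly,
\begin{equation*}
d(\beta - \alpha) = d\alpha_2 - d\alpha_1 + \tfrac12d\delta = P\tb = \eps\,\vt \wedge \bvt.
\end{equation*}
Finally, $d\vt = \left( \tfrac12P^{-1}dP - \alpha_2 + y\theta_1 \right) \wedge \vt = -\beta \wedge \vt.$ So (\ref{eq:Toda}) holds.

By Proposition \ref{prop:Frenet}, there is a field of $\eps$-frames $(f_0,f_1)$ on the ball satisfying (\ref{eq:Frenet}). Since $df_0 \equiv \vt f_1$ modulo $f_0,$ the map $[f_0]$ to $\CP^3$ is holomorphic and has constant complex rank one. After shrinking the ball, its image is a holomorphic curve $\Sigma$ whose tangent lines are spanned by $f_0$ and $f_1.$ This curve is Legendrian of type $\eps,$ and it does not lie in a line because $\gamma \neq 0.$ Up to phases, $(f_0,f_1)$ is the pullback of a Frenet frame. Therefore the map $\zeta f_1$ into $M_\mu(\Sigma)$ pulls the coframe (\ref{eq:Model}) back to $(\theta_1,\theta_2),$ up to phases, and is a local isomorphism.

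Changing the phases of $\theta_1$ and $\theta_2$ changes only the phases of $f_0$ and $f_1.$ So the structure determines $\Sigma$ up to the action of $\Spf.$ By (\ref{eq:Dictionary}), applying this procedure to $M_\mu(\Sigma)$ returns $\Sigma.$ This proves uniqueness.

\emph{The case $\mu = 0$ and $y \equiv 0.$} By (\ref{eqs:Second}), $F = 2|r|^2\Theta,$ so $\omega$ is an eigenform of $\mathcal{R}.$ Armstrong \cite{Arm02} proved that an Einstein strictly almost K\"ahler 4-manifold with this property is, near a generic point, one of Tod's examples (a).

\emph{The case $\mu = 0$ and $y \not\equiv 0.$} By analyticity, $y \neq 0$ on a dense open set, where (\ref{eq:Flat}) applies. The first two equations there are the structure equations of the sphere of curvature 4. So, after changing the phase of $\theta_2,$ there is a holomorphic function $w$ with $\vt = dw/(1 + |w|^2).$

Suppose that $c \neq 1.$ The second equation of (\ref{eq:kappa}) gives $\kappa' = dz + \bar w\,dw/(1 + |w|^2)$ for a complex function $z,$ and $(w,z)$ are coordinates because $dz \equiv \lambda$ modulo $dw$ and $d\bar w.$ After adding a constant to $z,$ the first equation gives the formula for $y$ in (\ref{eq:NewFlat}). The third says that $e^{(1-c)z}m$ is closed, so this form equals $h(w)\,dw$ with $h$ holomorphic. This is example (c).

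Suppose that $c = 1,$ so that $dm = \bar m \wedge m.$ Then $m + \bar m = -d\log W$ for a positive function $W,$ and $Wm$ is closed. Hence $-2Wm = d(W + iV),$ where $W + iV$ is a holomorphic function of $w.$ Put $t = 1/(4y^2W)$ and $\eta = 2W\Im\lambda,$ and note that $g_S = 4|\vt|^2$ and $\omega_S = 2i\,\vt \wedge \bvt.$ Equations (\ref{eq:Flat}) and (\ref{eq:dlambda}) give $\Re\lambda = dt/(2t)$ and
\begin{equation*}
d\eta = iW\left( 2\,\vt \wedge \bvt + (\lambda + \bar\lambda) \wedge (m - \bar m) \right) = W\omega_S + t^{-1}dt \wedge dV.
\end{equation*}
So $g = y^{-2}\left( |\lambda|^2 + |\vt|^2 \right)$ and $\omega$ take the form (\ref{eq:ACG}). This is example (b).
\end{proof}

When $y \not\equiv 0,$ the constant $c$ is an invariant of the structure. The examples (c) for different values of $c$ are therefore locally inequivalent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
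\section{Einstein K-contact manifolds}\label{sect:Contact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{contact metric structure} on a manifold $N$ consists of a 1-form $\eta$ and a metric $\hat g$ such that the cone metric $dt^2 + t^2\hat g$ and the form $\tfrac12d(t^2\eta)$ define an almost K\"ahler structure on $\R_+ \times N.$ It is \emph{K-contact} if the Reeb field $R$ of $\eta$ is Killing, and \emph{Sasakian} if the cone is K\"ahler.

\subsection{The circle bundle construction}

Let $(M,g,\omega)$ be an almost K\"ahler manifold of dimension $2\ell,$ with $2\omega = d\rho.$ On $M \times S^1,$ with angular coordinate $\phi,$ put
\begin{equation}\label{eq:Contact}
\eta = d\phi + \rho, \qquad \hat g = g + \eta^2.
\end{equation}
This structure is K-contact, and it is Sasakian if and only if $M$ is K\"ahler. Every K-contact structure has this form locally \cite{Bla10}. Since $\omega$ is coclosed, O'Neill's formulas \cite[Chapter 9]{Bes87} give, for horizontal vectors $X$ and $Y,$
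\begin{equation*}
\Ric_{\hat g}(R,R) = 2\ell, \qquad \Ric_{\hat g}(R,X) = 0, \qquad \Ric_{\hat g}(X,Y) = \Ric_g(X,Y) - 2g(X,Y).
\end{equation*}
Thus $\hat g$ is Einstein exactly when $\Ric_g = (2\ell + 2)g,$ and its cone is then Ricci-flat.

\subsection{Examples}

In the following statement, $S^3 \subset S^5$ is the unit sphere of a complex hyperplane in $\C^3.$

\begin{thm}\label{thm:Contact}
On every relatively compact open subset of $S^5 \setminus S^3,$ the round Sasakian structure is a smooth limit of Einstein K-contact structures that are not Sasakian on any open set.
\end{thm}

\begin{proof}
The Hopf fibration identifies $S^5 \setminus S^3$ with $\C^2 \times S^1.$ The round structure is (\ref{eq:Contact}) for the Fubini--Study structure $(g_0,\omega_0)$ and a primitive $\rho_0$ of $2\omega_0.$ The given subset lies in $U \times S^1$ for some ball $U \subset \C^2$ centred at the origin. Take the structures $(g_k,\omega_k)$ of Theorem \ref{thm:Positive} on $U.$ Let $\rho_k - \rho_0$ be the primitive of $2(\omega_k - \omega_0)$ given by the radial homotopy formula, so that $\rho_k \to \rho_0$ smoothly. Since $\Ric(g_k) = 6g_k,$ the structures (\ref{eq:Contact}) are Einstein. For $k \neq 0$ they are nowhere Sasakian, because the Nijenhuis tensor of $J_k$ has no zeros.
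\end{proof}

In the same way, every Legendrian curve of type $\eps = 1$ that does not lie in a line gives rise to non-Sasakian Einstein K-contact 5-manifolds. The cones over these are Ricci-flat strictly almost K\"ahler 6-manifolds.

\begin{cor}
For $\ell \geq 1,$ there is a non-Sasakian Einstein K-contact manifold of dimension $2\ell + 1$ if and only if $\ell \geq 2.$
\end{cor}

\begin{proof}
For $\ell = 1,$ the local quotient by the Reeb flow is a surface, so it is K\"ahler. For $\ell \geq 2,$ take the product of an example from Theorem \ref{thm:Positive} with $\CP^{\ell-2},$ and scale the factors to have Einstein constant $2\ell + 2.$ Then apply (\ref{eq:Contact}) over a contractible open subset.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG03}
V. Apostolov, D. M. J. Calderbank and P. Gauduchon, \emph{The geometry of weakly self-dual K\"ahler surfaces}, Compositio Math. \textbf{135} (2003), 279--322.

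\bibitem{AD03}
V. Apostolov and T. Dr\u{a}ghici, \emph{The curvature and the integrability of almost-K\"ahler manifolds: a survey}, Symplectic and contact topology: interactions and perspectives, Fields Inst. Commun. \textbf{35}, Amer. Math. Soc., 2003, 25--53.

\bibitem{ADM01}
V. Apostolov, T. Dr\u{a}ghici and A. Moroianu, \emph{A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues}, Internat. J. Math. \textbf{12} (2001), 769--789.

\bibitem{ADM06}
V. Apostolov, T. Dr\u{a}ghici and A. Moroianu, \emph{The odd-dimensional Goldberg conjecture}, Math. Nachr. \textbf{279} (2006), 948--952.

\bibitem{Arm98}
J. Armstrong, \emph{Almost K\"ahler geometry}, D.Phil. thesis, University of Oxford, 1998.

\bibitem{Arm02}
J. Armstrong, \emph{An ansatz for almost-K\"ahler, Einstein 4-manifolds}, J. Reine Angew. Math. \textbf{542} (2002), 53--84.

\bibitem{Bes87}
A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

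\bibitem{Bla10}
D. E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Birkh\"auser, 2010.

\bibitem{BG01}
C. P. Boyer and K. Galicki, \emph{Einstein manifolds and contact geometry}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2419--2430.

\bibitem{Bry82}
R. L. Bryant, \emph{Conformal and minimal immersions of compact surfaces into the 4-sphere}, J. Differential Geom. \textbf{17} (1982), 455--473.

\bibitem{DK81}
D. M. DeTurck and J. L. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem{Gol69}
S. I. Goldberg, \emph{Integrability of almost Kaehler manifolds}, Proc. Amer. Math. Soc. \textbf{21} (1969), 96--100.

\bibitem{IL03}
T. A. Ivey and J. M. Landsberg, \emph{Cartan for beginners}, Graduate Studies in Mathematics \textbf{61}, Amer. Math. Soc., 2003.

\bibitem{NP99}
P. Nurowski and M. Przanowski, \emph{A four-dimensional example of a Ricci flat metric admitting almost-K\"ahler non-K\"ahler structure}, Classical Quantum Gravity \textbf{16} (1999), L9--L13.

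\bibitem{Sek85}
K. Sekigawa, \emph{On some 4-dimensional compact Einstein almost K\"ahler manifolds}, Math. Ann. \textbf{271} (1985), 333--337.

\bibitem{Sek87}
K. Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan \textbf{39} (1987), 677--684.

\end{thebibliography}

\end{document}
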